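\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Real}{Re}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Fractional wave operators via averages of flat waves]{Fractional wave operators and\\ anti-de Sitter Dirichlet-to-Neumann maps\\ via averages of flat waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Enciso, Gonz\'alez and Vergara that identifies the Dirichlet-to-Neumann map of the Klein--Gordon equation in the anti-de Sitter half-space with a fractional power of the wave operator. The field is written as an average of a solution of the flat wave equation, and one change of variables exchanges its Dirichlet and Neumann data. No energy estimates, weighted Sobolev spaces or Bessel functions are needed.
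\end{abstract}

\maketitle

\section{Introduction}

By a well-known theorem of Caffarelli and Silvestre~\cite{CS}, extended to higher powers by Chang and Gonz\'alez~\cite{CG}, the fractional Laplacian sends the Dirichlet datum of a degenerate elliptic equation in a half-space to its Neumann datum. Enciso, Gonz\'alez and Vergara~\cite{EGV} found the corresponding statement for the wave operator $\Box:=\pd_{tt}-\Delta_x$ on $\RR^n=\RR_t\times\RR^{n-1}_x$, whose powers are the multipliers
\begin{equation}\label{symbol}
\widehat{\Box^\al f}:=\sigma_\al\,\widehat f\,,\qquad
\sigma_\al(\tau,\xi):=\lim_{\ep\to0^+}\big(|\xi|^2-(\tau-i\ep)^2\big)^\al\,.
\end{equation}
All complex powers in this paper are taken with the principal branch. Our aim is to prove their theorem by elementary means.

The setting is the anti-de Sitter (AdS) half-space $\RR^n\times(0,\infty)$, with metric $g^+:=y^{-2}(dt^2-|dx|^2-dy^2)$, and the Klein--Gordon equation
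\begin{equation}\label{KG}
\Box_{g^+}\phi+\Big(\al^2-\frac{n^2}4\Big)\phi=0\,,\qquad
\Box_{g^+}=y^2(\Box-\pd_{yy})+(n-1)\,y\,\pd_y\,,
\end{equation}
with $\al>0$. In terms of $u:=y^{\al-\frac n2}\phi$, the equation becomes
\begin{equation}\label{equ}
L_\al u:=\Box u-\pd_{yy}u-\frac{1-2\al}y\,\pd_yu=0\,.
\end{equation}
We call $\phi$ (or $u$) a \emph{forward solution with Dirichlet datum}~$f$ if:
\begin{itemize}
\item $y\mapsto u(\cdot,y)$ is continuous from $[0,\infty)$ to $L^1_{\mathrm{loc}}(\RR^n)$, and $u(\cdot,0)=f$;
\item Equation~\eqref{equ} holds in the sense of distributions in $\{y>0\}$;
\item $u=0$ for $t<t_0$, for some $t_0\in\RR$.
\end{itemize}
The last condition is the meaning given in~\cite{EGV} to trivial initial data at $t=-\infty$, and the solution considered there belongs to this class (Remark~\ref{R.class}). We can now state the result.

\begin{thm}\label{T.main}
Let $\al>0$, and write $\al=m+\al_0$ with $m:=\lfloor\al\rfloor$. For each $f\in C^\infty_0(\RR^n)$, Equation~\eqref{KG} has exactly one forward solution~$\phi$ with Dirichlet datum~$f$. It is smooth in $\{y>0\}$ and, locally uniformly in $(t,x)$,
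\begin{equation}\label{DN}
\Box^\al f(t,x)=c_\al\lim_{y\to0^+}y^{2(1-\al_0)}\Big(\frac1y\,\pd_y\Big)^{m+1}\big(y^{\al-\frac n2}\phi(t,x,y)\big)\,,
\end{equation}
where $c_\al:=(-1)^{m+1}2^{\al+\al_0-1}\Ga(\al)/\Ga(1-\al_0)$. In particular, for $0<\al<1$,
\[
\Box^\al f=-2^{2\al-1}\frac{\Ga(\al)}{\Ga(1-\al)}\,\lim_{y\to0^+}y^{1-2\al}\,\pd_y\big(y^{\al-\frac n2}\phi\big)\,.
\]
\end{thm}

This contains \cite[Theorem~1.1]{EGV}, which is the case of noninteger $\al\in(0,\frac n2)$. The proof in~\cite{EGV} subtracts a Taylor polynomial in~$y^2$ and solves for the remainder through an energy estimate in weighted Sobolev spaces. The resulting bounds justify a Laplace--Fourier transform and select one solution of a Bessel equation, and the limit is then computed from the properties of the function~$K_\al$. For general asymptotically AdS metrics, whose forward problem was analyzed by Vasy~\cite{Vasy}, Enciso, Uhlmann and Wrochna~\cite{EUW} have proved the identity modulo lower order terms, using Hankel transforms and paired Lagrangian distributions.

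Here we simply write down the solution. In symbolic form, it is
\begin{equation}\label{idea}
u(\cdot,y)=\frac1{\Ga(\al)}\int_0^\infty e^{-(r+\frac{y^2}{4r})\sqrt\Box}\;\Box^{\al/2}f\;r^{\al-1}\,dr\,.
\end{equation}
The function $e^{-z\sqrt\Box}\,\Box^{\al/2}f$ is an ordinary wave in the flat half-space $\{z>0\}$. It travels at unit speed, so the integral only runs over a compact interval. Equation~\eqref{equ} holds because $L_\al$ turns the integrand into a total derivative, and~\eqref{DN} follows from the substitution $r\mapsto y^2/(4r)$. Uniqueness is proved by testing the equation against polynomials on a light cone. The argument is the same for all $\al>0$, integers and half-integers included, and requires no condition at spatial infinity.

The ideas have the following antecedents. First, Stinga and Torrea~\cite{ST} solved the extension problem for a nonnegative operator~$H$ with the formula
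\[
\frac1{\Ga(\al)}\int_0^\infty e^{-y^2/(4r)}\,e^{-rH}H^\al f\;r^{\al-1}\,dr\,;
\]
see~\cite{GMS,RS,BS} for more general generators and higher powers. This cannot be used as it stands for $H=\Box$, since $e^{r(\tau^2-|\xi|^2)}$ is not a tempered multiplier, but it turns into~\eqref{idea} if one formally replaces $r$ by $r/\sqrt H$. On the level of symbols, both formulas are the classical integral for~$K_\al$ in \cite[\S6.22]{Watson}, and our substitution is the one behind $K_\nu=K_{-\nu}$; compare also the conjugate equation in~\cite{CS}. Second, the uniqueness proof combines Holmgren's scheme of duality and polynomial approximation (see~\cite{John}) with M.~Riesz's powers of the Lorentzian distance~\cite{Riesz}, which have been applied to singular wave equations e.g.\ in~\cite{SA}. No result from these works is needed below.

Section~\ref{S.flat} constructs the flat waves and relates them to the powers of~$\Box$. Theorem~\ref{T.main} is proved in Section~\ref{S.AdS}. Section~\ref{S.product}, which is not needed for that proof, treats product metrics.

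\section{Fractional wave operators and waves in a flat half-space}\label{S.flat}

Fix $f\in C_0^\infty(\RR^n)$. After a translation in time, we may assume that $f$ is supported in $\{t\geq0\}$. For $s=\ep+i\tau$ with $\ep>0$, and $\xi\in\RR^{n-1}$, set
\[
F(s,\xi):=\int_{\RR^n}e^{-st-i\xi\cdot x}f(t,x)\,dt\,dx\,,\qquad
\om:=(s^2+|\xi|^2)^{1/2}\,.
\]
Both are holomorphic in~$s$, since $s^2+|\xi|^2\notin(-\infty,0]$. For $a\geq0$ and $z\geq0$ we define
\begin{equation}\label{va}
v_a(t,x,z):=\frac1{(2\pi)^n}\int_{\RR^n}e^{st+i\xi\cdot x-z\om}\,\om^a\,F(s,\xi)\,d\tau\,d\xi\,.
\end{equation}
This is the precise meaning of $e^{-z\sqrt\Box}\,\Box^{a/2}f$. Its properties follow from the usual Paley--Wiener shift of contour:

\begin{proposition}\label{P.flat}
The function $v_a$ is smooth on $\RR^n\times[0,\infty)$, does not depend on~$\ep$, and vanishes for $z>t$. Moreover,
\begin{gather}
\pd_zv_a=-v_{a+1}\,,\qquad \Box v_a=v_{a+2}\,,\label{deriv}\\
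\int_0^\infty v_a(\cdot,z)\,z^{b-1}\,dz=\Ga(b)\,\Box^{\frac{a-b}2}f\qquad\text{for }0<b\leq a\,.\label{moment}
\end{gather}
\end{proposition}

\begin{proof}
We have $|\om|\leq|s|+|\xi|$. Also $\Real\om\geq\ep$, because the triangle inequality gives
\[
2(\Real\om)^2=\big|s^2+|\xi|^2\big|+|\xi|^2+\Real (s^2)\geq|s|^2+\Real (s^2)=2\ep^2\,.
\]
As $|e^{-st}|\leq1$ on the support of~$f$, integration by parts shows that $F$ times any polynomial in $(s,\xi)$ is bounded on $\{\Real s>0\}\times\RR^{n-1}$. Hence, for every~$N$, the integrand of~\eqref{va} is bounded by
\begin{equation}\label{bound}
C\,e^{\ep(t-z)}\,(1+|\tau|+|\xi|)^{-N}
\end{equation}
with $C$ independent of~$\ep$, and the same is true of each of its derivatives in $(t,x,z)$. We may therefore differentiate under the integral sign, which gives smoothness and~\eqref{deriv}. By Cauchy's theorem in the variable~$s$, $v_a$ does not depend on~$\ep$.

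Letting $\ep\to\infty$ in~\eqref{bound}, we see that $v_a=0$ for $z>t$. Letting $\ep\to0^+$ instead, $F\to\widehat f$ and $\om^a\to\sigma_{a/2}$, so $v_a(\cdot,0)=\Box^{a/2}f$ by dominated convergence. Finally, by Fubini's theorem and Euler's integral $\int_0^\infty e^{-z\om}z^{b-1}\,dz=\Ga(b)\,\om^{-b}$, the left-hand side of~\eqref{moment} equals $\Ga(b)\,v_{a-b}(\cdot,0)$.
\end{proof}

\section{The Klein--Gordon equation in the AdS half-space}\label{S.AdS}

We first show that there is at most one forward solution, so that it will be enough to compute with~\eqref{idea}.

\begin{lemma}\label{L.unique}
Let $\al>0$. A forward solution $u$ of~\eqref{equ} with Dirichlet datum~$0$ vanishes almost everywhere.
\end{lemma}

\begin{proof}
Let $Q:=t^2-|x|^2-y^2$ and $\mathcal K:=\{Q>0,\ t<0,\ y>0\}$. The time translates of~$\mathcal K$ cover the half-space and the hypotheses are invariant under time translations, so it suffices to show that $u=0$ in~$\mathcal K$. Note that $u|_{\mathcal K}$ is integrable and vanishes outside the compact set $\mathcal K_0:=\overline{\mathcal K}\cap\{t\geq t_0\}$.

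Let $N\geq2$ be an integer, and let $p$ be a monomial of degree~$d$ in $(t,x,y)$ that is even in~$y$. The function~$g$ equal to $Q^{N+1}p$ in $\overline{\mathcal K}$ and to~$0$ elsewhere is $C^2$ in $\{y\geq0\}$. We claim that
\begin{equation}\label{Green}
\int_{\mathcal K}u\,(L_{-\al}g)\,y\,dt\,dx\,dy=0\,.
\end{equation}
Indeed, the formal transpose of $L_\al$ sends $yh$ to $yL_{-\al}h$. Thus~\eqref{Green} holds with $\chi(y/\delta)\,g$ in place of~$g$, where $0<\delta<1$ and $\chi$ is smooth, vanishes near~$0$ and equals~$1$ on $[1,\infty)$. This replacement changes $yL_{-\al}g$ on $\mathcal K_0$ by $O(1/\delta)$, and only where $y\leq\delta$. So the integral in~\eqref{Green} is at most $C\delta^{-1}\int_{\mathcal K_0\cap\{y\leq\delta\}}|u|$ in absolute value. This tends to zero with~$\delta$ by the Dirichlet condition, which proves the claim.

Since $L_{-\al}Q=2n+4+4\al$ and $(t\pd_t+x\cdot\nabla_x+y\pd_y)\,p=d\cdot p$, the product rule gives
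\[
L_{-\al}(Q^{N+1}p)=4(N+1)\Big(N+d+\frac n2+1+\al\Big)\,Q^Np+Q^{N+1}L_{-\al}p\,.
\]
The coefficient of $Q^Np$ is positive, while $L_{-\al}p$ is a combination of monomials of degree $d-2$ that are even in~$y$ (and is zero if $d\leq1$). By~\eqref{Green} and induction on~$d$,
\[
\int_{\mathcal K}u\,Q^Np\,y\,dt\,dx\,dy=0\qquad\text{for all $N\geq2$ and all such $p$}\,.
\]
Polynomials in $(t,x,y^2)$ are dense in $C(\mathcal K_0)$ by the Weierstrass theorem, so $u\,Q^2y=0$ almost everywhere in~$\mathcal K$.
\end{proof}

\begin{remark}\label{R.class}
The solution used in~\cite{EGV} vanishes for early times. It is the sum of a smooth function equal to~$f$ at $y=0$ and a function that is bounded in time with values in the closure of $C_0^\infty(\RR^{n-1}\times(0,\infty))$ for the norm $\|w\|^2:=\int|\nabla_{x,y}w|^2\,y^{1-2\al}\,dx\,dy$. The Cauchy--Schwarz inequality gives $\|w(\cdot,y)\|_{L^2}\leq(2\al)^{-1/2}y^\al\|w\|$, so the elements of this closure are continuous in $y\geq0$ with values in $L^2(\RR^{n-1})$ and vanish at $y=0$. That solution is therefore a forward solution in our sense.
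\end{remark}

\begin{proof}[Proof of Theorem~\ref{T.main}]
We work in the variable $\rho:=y^2/4$, in which
\[
\frac1y\,\pd_y=\frac12\,\pd_\rho\,,\qquad L_\al=\Box-\rho\,\pd_{\rho\rho}-(1-\al)\,\pd_\rho\,.
\]
For $a\geq0$, $b\in\RR$ and $\rho>0$, consider the averages
\[
A_{a,b}(t,x,\rho):=\int_0^\infty v_a\Big(t,x,r+\frac\rho r\Big)\,r^{b-1}\,dr\,.
\]
If $T>0$ and $t\leq T$, the integrand vanishes unless $\rho/T\leq r\leq T$, by Proposition~\ref{P.flat}. Hence $A_{a,b}$ is smooth and can be differentiated under the integral sign. It vanishes for $t\leq0$, and it satisfies
\begin{gather}
\pd_\rho A_{a,b}=-A_{a+1,b-1}\,,\qquad \Box A_{a,b}=A_{a+2,b}\,,\label{A1}\\
\rho^{b}A_{a,-b}=A_{a,b}\,,\label{A2}\\
\lim_{\rho\to0^+}A_{a,b}=\Ga(b)\,\Box^{\frac{a-b}2}f\qquad\text{for }0<b\leq a\,.\label{A3}
\end{gather}
Here~\eqref{A1} follows from~\eqref{deriv}, and~\eqref{A2} is the substitution $r\mapsto\rho/r$. The limit~\eqref{A3} follows from~\eqref{moment} by dominated convergence, as $r^{b-1}$ is integrable on $(0,T)$. It is uniform on each compact set $S\subset\RR^n$, because $v_a$ is bounded and uniformly continuous on $S\times[0,\infty)$.

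Now set $u:=A_{\al,\al}/\Ga(\al)$, which is~\eqref{idea}. By~\eqref{A3}, $u\to f$ locally uniformly as $y\to0^+$. By~\eqref{A1} and~\eqref{deriv},
\begin{align*}
\Ga(\al)\,L_\al u&=A_{\al+2,\al}-\rho\,A_{\al+2,\al-2}+(1-\al)\,A_{\al+1,\al-1}\\
&=-\int_0^\infty\frac d{dr}\Big[v_{\al+1}\Big(t,x,r+\frac\rho r\Big)\,r^{\al-1}\Big]\,dr=0\,,
\end{align*}
since the bracket has compact support in $r\in(0,\infty)$. Thus $u$ is a forward solution with datum~$f$, and it is the only one by Lemma~\ref{L.unique}.

Lastly, put $k:=m+1$, so that $k-\al=1-\al_0>0$. By~\eqref{A1} and~\eqref{A2},
\begin{align*}
y^{2(k-\al)}\Big(\frac1y\,\pd_y\Big)^ku
&=\frac{(-1)^k\,2^{k-2\al}}{\Ga(\al)}\,\rho^{k-\al}A_{\al+k,\,\al-k}\\
&=\frac{(-1)^k\,2^{k-2\al}}{\Ga(\al)}\,A_{\al+k,\,k-\al}\,.
\end{align*}
By~\eqref{A3}, as $y\to0^+$ this converges locally uniformly to
\[
(-1)^k\,2^{k-2\al}\,\frac{\Ga(k-\al)}{\Ga(\al)}\,\Box^\al f=\frac1{c_\al}\,\Box^\al f\,,
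\]
which is~\eqref{DN}.
\end{proof}

\section{Application to product metrics}\label{S.product}

The same argument recovers the version for product spaces in \cite[Section~4]{EGV}. Let $(\mathcal M,g_0)$ be a closed Riemannian manifold of dimension $n-1$, with an orthonormal basis of eigenfunctions $-\Delta_{g_0}Y_j=\lambda_j^2Y_j$, $\lambda_j\geq0$. For the metric $y^{-2}(dt^2-g_0-dy^2)$, the Klein--Gordon equation is~\eqref{equ} with $\Box$ replaced by $\Box_0:=\pd_{tt}-\Delta_{g_0}$. The power $\Box_0^\al$ acts on the coefficient of~$Y_j$ by the multiplier~\eqref{symbol} with $|\xi|=\lambda_j$.

Theorem~\ref{T.main} then holds for $\Box_0$ and $f\in C_0^\infty(\RR\times\mathcal M)$. To see this, replace the Fourier integral in~$\xi$ in~\eqref{va} by the eigenfunction expansion, and $|\xi|$ by~$\lambda_j$. The series converges with all its derivatives, since the number of indices with $\lambda_j\leq\lambda$ and the $C^l$~norms of the corresponding~$Y_j$ grow at most polynomially in~$\lambda$. Proposition~\ref{P.flat} and the computations with $A_{a,b}$ are then unchanged. For uniqueness, let $u_j(t,y)$ be the coefficient of~$Y_j$ in a forward solution with zero datum. Then $u_j(t,y)\cos(\lambda_jx)$, with $x\in\RR$, satisfies the hypotheses of Lemma~\ref{L.unique} for $n=2$, so $u_j=0$.

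\begin{thebibliography}{99}

\bibitem{BS}
A. Biswas and P.R. Stinga, Sharp extension problem characterizations for higher fractional power operators in Banach spaces, arXiv:2309.12512.

\bibitem{CS}
L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{CG}
S.-Y.A. Chang and M.d.M. Gonz\'alez, Fractional Laplacian in conformal geometry, \emph{Adv. Math.} 226 (2011), 1410--1432.

\bibitem{EGV}
A. Enciso, M.d.M. Gonz\'alez and B. Vergara, Fractional powers of the wave operator via Dirichlet-to-Neumann maps in anti-de Sitter spaces, \emph{J. Funct. Anal.} 273 (2017), 2144--2166; arXiv:1607.04390.

\bibitem{EUW}
A. Enciso, G. Uhlmann and M. Wrochna, The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography, arXiv:2512.03587.

\bibitem{GMS}
J.E. Gal\'e, P.J. Miana and P.R. Stinga, Extension problem and fractional operators: semigroups and wave equations, \emph{J. Evol. Equ.} 13 (2013), 343--368.

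\bibitem{John}
F. John, \emph{Partial differential equations}, 4th ed., Springer, New York, 1982.

\bibitem{Riesz}
M. Riesz, L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy, \emph{Acta Math.} 81 (1949), 1--223.

\bibitem{RS}
L. Roncal and P.R. Stinga, Fractional Laplacian on the torus, \emph{Commun. Contemp. Math.} 18 (2016), 1550033.

\bibitem{SA}
E.L. Shishkina and S. Abbas, Method of Riesz potentials applied to solution to nonhomogeneous singular wave equations, \emph{Math. Notes NEFU} 25 (2018), no.~3, 68--91.

\bibitem{ST}
P.R. Stinga and J.L. Torrea, Extension problem and Harnack's inequality for some fractional operators, \emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122.

\bibitem{Vasy}
A. Vasy, The wave equation on asymptotically anti de Sitter spaces, \emph{Anal. PDE} 5 (2012), 81--144.

\bibitem{Watson}
G.N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, Cambridge, 1944.

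\end{thebibliography}

\end{document}
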